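# The optimal exponent in Hadamard type inequalities for permanents with blocks of equal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos bounded the permanent of a complex n×n matrix by a product of quadratic means of permanental minors, one for each block of a partition of the columns. For blocks of equal size and all sufficiently large n, we determine the smallest exponent that can replace 2. Neither the size nor the number of the blocks is restricted. For arbitrary partitions and all n, we give explicit exponents that are optimal to first order when the blocks are small relative to n. Multidimensional permanents and hyperhafnians obey corresponding bounds. All results derive from an inequality for random partitions.

*2020 Mathematics Subject Classification.* Primary 15A15; secondary 15A45, 94A17.

## 1 Introduction and main results for permanents

### 1.1 Motivation

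Let $\underline n=\{1,\dots,n\}$ and $Z\in\mathbb C^{n\times n}$. For $K\subseteq\underline n$, $k=|K|$ and $p\in[1,\infty]$, put
$$f_p(Z,K)=\Big(\binom nk^{-1}\sum_{|J|=k}\Big|\frac{\operatorname{per}(Z[J,K])}{k!}\Big|^p\Big)^{1/p},$$
where $Z[J,K]$ is the submatrix with rows $J$ and columns $K$. Roos [13, Theorem 1.2] proved that every partition $(W_1,\dots,W_d)$ of $\underline n$ satisfies
$$|\operatorname{per}(Z)|\le n!\prod_{r=1}^d f_p(Z,W_r)\tag{1.1}$$
with $p=2$. This refines the Hadamard type inequality of Carlen, Lieb and Loss [6] and Cobos, Kühn and Peetre [7], because it retains the cancellation inside the minors. Related inequalities for random permutations appear in [1, 4]. Since $f_p$ increases with $p$, we ask for the smallest admissible exponent.

Two earlier results are closest to this question. For blocks of size one, Bristiel and Caputo [3] showed that the answer is $n\log n/\log n!$; see also [8, Appendix B]. In that case the bound sees only the moduli of the entries. Kane and Tao [10] for $d=3$, and Ivanisvili [9] for all $d$, studied sums over partitions into $d$ blocks of unrestricted sizes. For norms with respect to counting measure, they found the sharp exponent
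$$p_\infty(d)=1+\frac{(d-1)\log(d/(d-1))}{\log d}.$$
For equal blocks, their inequality yields (1.1) only with an additional factor that is unbounded in $n$.

### 1.2 Inequalities for permanents

For $n=dm$ with $d\ge2$, let
$$p(d,m)=\frac{d\log\binom nm}{\log\big(n!/(m!)^d\big)}.$$

**Theorem 1.1.** *There is an absolute constant $n_0$ with the following property. Let $n=dm\ge n_0$, $d\ge 2$, and $|W_1|=\dots=|W_d|=m$. Then (1.1) holds for all $Z\in\mathbb C^{n\times n}$ if and only if $p\ge p(d,m)$. Moreover, for every $p\ge1$,*
$$|\operatorname{per}(Z)|\le\max\Big\{1,\frac{n!}{(m!)^d}\binom nm^{-d/p}\Big\}\prod_{r=1}^d\Big(\sum_{|J|=m}|\operatorname{per}(Z[J,W_r])|^p\Big)^{1/p},\tag{1.2}$$
*with equality for the identity matrix or for the matrix of ones.*

We have $p(2,m)=2$ and $p(3,m)\to1.738\dots$ as $m\to\infty$. Further, $p(d,m)=1+(1+o(1))/\log d$ as $d\to\infty$, uniformly in $m$.

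The next theorem holds for all $n$ and all block sizes. Let $\varrho(0)=0$ and
$$\varrho(\alpha)=\alpha\Big(1+\sum_{j\ge1}\frac{\log^j(1/\alpha)}{j\cdot j!}\Big),\qquad 0<\alpha\le1 .$$

**Theorem 1.2.** *Let $(W_1,\dots,W_d)$ be a partition of $K\subseteq\underline n$ into non-empty blocks. Put $1/p_r=1-\varrho(|W_r|/n)$ and $1/q=\varrho(1-|K|/n)$. Then $f_q(Z,K)\le\prod_rf_{p_r}(Z,W_r)$. In particular, if $K=\underline n$,*
$$|\operatorname{per}(Z)|\le n!\prod_{r=1}^df_{p_r}(Z,W_r).$$

**Remark 1.1.**

(a) The function $\varrho$ is increasing and $\varrho(1/16)<1/2$. Thus $p_r<2$ whenever $|W_r|\le n/16$.

(b) Let $\alpha n$ be the largest block size. Take the direct sum of $(1)$ and a matrix of ones, with the single column lying in a largest block. Then (1.1) forces $p\ge1+(1-\alpha)/\log(1/\alpha)$. Together with Theorem 1.2, this shows that the best exponent is $1+1/\log(1/\alpha)+O(\log^{-2}(1/\alpha))$ as $\alpha\to0$.

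(c) Theorem 1.1 leaves finitely many pairs $(d,m)$ undecided. We expect it to hold for these too, but do not prove this, and we do not estimate $n_0$. The exact exponent for unequal blocks also remains open.

Section 2 treats other matrix functions, and Section 3 reduces all statements to Theorem 3.1. That theorem is proved in Section 4, apart from three lemmata whose proofs form Section 5.

## 2 Further results

We use the multidimensional permanent $\operatorname{per}_\ell$ and the hyperhafnian $\operatorname{haf}_\ell$ as defined in [13, Section 2]. Here $\|\cdot\|_p$ denotes the $p$-th power mean over all sets $J,J_1,\dots,J_\ell$ of size $w_r$.

**Theorem 2.1.** *Let $(W_1,\dots,W_d)$ be a partition of $\underline n$ with $w_r=|W_r|\geq1$. Let $1/p_r=1-\varrho(w_r/n)$ for all $r$, or, under the assumptions of Theorem 1.1, let all $p_r=p(d,m)$.*

*(a) Every $(\ell+1)$-dimensional matrix $Z$ of order $n$ satisfies*
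$$\frac{|\operatorname{per}_\ell(Z)|}{(n!)^\ell}\le\prod_r\Big\|\frac{\operatorname{per}_\ell(Z[J_1,\dots,J_\ell,W_r])}{(w_r!)^\ell}\Big\|_{p_r}.$$
*This remains true if the means also extend over all sets $W_r$ of size $w_r$.*

*(b) If $w_r=\ell v_r$ with integers $v_r$, and $n=\ell k$, then every symmetric $\ell$-dimensional matrix $Z$ of order $n$ satisfies*
$$\frac{k!(\ell!)^k}{n!}|\operatorname{haf}_\ell(Z)|\le\prod_r\Big\|\frac{v_r!(\ell!)^{v_r}}{w_r!}\operatorname{haf}_\ell(Z[J,\dots,J])\Big\|_{p_r}.$$

For example, take $\ell=1$ and $m=2$. For even $n\ge n_0$, the quadratic means of cosines in [13, Theorem 1.1] may then be replaced by the means of order $p(n/2,2)$ of their moduli.

## 3 Proofs of Theorems 1.1, 1.2 and 2.1

Let $\operatorname{Part}(B,w)$ be the set of ordered partitions of $B$ of type $w$, that is, with block sizes $w_1,\dots,w_d$.

**Theorem 3.1.** *Let $V$ be uniform on $\operatorname{Part}(\underline n,w)$, where all $w_r\ge1$. Let $g_r\ge0$ be a function on the $w_r$-subsets of $\underline n$. Then*
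$$\mathrm E\prod_rg_r(V_r)\le\prod_r\big(\mathrm E\,g_r(V_r)^{p_r}\big)^{1/p_r}\tag{3.1}$$
*in each of the following cases:*

*(a) $1/p_r=1-\varrho(w_r/n)$ for all $r$;*

*(b) $n\ge n_0$, $d\geq2$, and $w_r=m$, $p_r=p(d,m)$ for all $r$.*

*In (b), let $d\ge3$ and let no $g_r$ vanish identically. Then equality holds only if all $g_r$ are constant, or if they are supported on the blocks of a single partition.*

**Proof of Theorems 1.1, 1.2 and 2.1.** Put $g_r(J)=\operatorname{per}(Z[J,W_r])/w_r!$. By Laplace expansion, $\operatorname{per}(Z[J,K])/|K|!$ is the mean of $\prod_r g_r(V_r)$ over $\operatorname{Part}(J,w)$.

Theorem 3.1(b), applied to $|g_r|$, gives (1.1) and (1.2) for $p=p(d,m)$. For this exponent both terms of the maximum equal 1. The other exponents follow because power means increase with $p$, while counting norms decrease. The two matrices named in Theorem 1.1 attain the two terms of the maximum, and the identity matrix violates (1.1) if $p<p(d,m)$.

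For Theorem 1.2, apply Theorem 3.1(a). If $K\ne\underline n$, add the block $\underline n\setminus J$ with an arbitrary function. Its exponent is conjugate to $q$, so duality gives the claim.

By Fubini's theorem, (3.1) extends to functions $g_r(V_r^{(1)},\dots,V_r^{(j)})$ of independent uniform partitions, treating one partition at a time. By the Laplace type expansions in [13, Lemmata 3.1 and 3.2], each left-hand side in Theorem 2.1 is the modulus of the mean, over such partitions, of the product of the normalized minors on the right. ∎

## 4 Auxiliary inequalities and proof of Theorem 3.1

We use the duality between inequalities like (3.1) and entropy inequalities [5]. As in [12, 3], we apply the chain rule in a random order.

### 4.1 Relative entropies and proof of part (a)

Write $H$ for entropy and $\mathrm{KL}$ for relative entropy. Put $u=(1/d,\dots,1/d)$ and
$$\phi(x,y)=x\log\frac xy-x+y,\qquad \mathrm{kl}(x,y)=\phi(x,y)+\phi(1-x,1-y).$$
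The function $\phi$ is jointly convex, and
$$\frac{(x-y)^2}{2\max\{x,y\}}\le\phi(x,y)\le\frac{(x-y)^2}y.\tag{4.1}$$

From now on, $V$ is a random partition that need not be uniform. A point $i\in V_r$ has *colour* $\sigma_i=r$. For disjoint sets $G,B$ of points, we use two reference laws for $\sigma_B$.

- The *free* reference consists of independent uniform colours.
- The *fixed-type* reference is available if each $k_r=|V_r\cap B|$ is a function of $V_r\cap G$. It is uniform on $\operatorname{Part}(B,k)$.

Let $D(B|G)$ be the expected relative entropy of $\sigma_B$ given $\sigma_G$. Let $D_r(B|G)$ be that of $V_r\cap B$ given $V_r\cap G$. For $D_r$ and for subsets of $B$, we use the marginals of the reference. Where necessary, the superscripts $\circ$ and $*$ indicate the free and the fixed-type reference. An empty $G$ is omitted.

A *step* is a pair $(i,R)$ with $i\in R\subseteq B$, where $R$ is the set of points not yet revealed. With $T=(G\cup B)\setminus R$, put
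$$\hat q_r=\mathrm P(\sigma_i=r\mid\sigma_T),\qquad q_r=\mathrm P(\sigma_i=r\mid V_r\cap T).$$
Let $\pi_r=1/d$ for the free reference, and $\pi_r=|V_r\cap R|/|R|$ for the fixed-type reference. In both cases $\pi_r$ is a function of $V_r\cap T$. Along any ordering of $B$, the quantities
$$\delta=\mathrm E\,\mathrm{KL}(\hat q\|\pi)=\mathrm E\sum_r\phi(\hat q_r,\pi_r),\qquad\delta_r=\mathrm E\,\mathrm{kl}(q_r,\pi_r)$$
add up to $D(B|G)$ and $D_r(B|G)$. Since $q_r=\mathrm E(\hat q_r\mid V_r\cap T)$,
$$\sum_r\delta_r-\delta=\mathrm E\sum_r\phi(1-q_r,1-\pi_r)-\mathrm E\sum_r\phi(\hat q_r,q_r).\tag{4.2}$$

**Lemma 4.1.** *Let $V$ have a fixed type and relative entropy $D^*$, and reveal the points in uniformly random order. If $\tau$ is a stopping time of the sequence of revealed colours, then the expected sum of $\mathrm{KL}(\hat q\|\pi)$ over the steps after $\tau$ is at most $\mathrm P(\tau<\infty)D^*$.*

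**Proof.** The colour sequence is independent of $V$. Condition on its first $t$ terms. The first $t$ points are sampled from $V$ by a rule that does not depend on the law of $V$. Hence $V$ together with these points still has relative entropy $D^*$. By the chain rule, the expected relative entropy remaining after $t$ steps is at most $D^*$. Now sum over the events $\{\tau=t\}$. ∎

**Proof of Theorem 3.1(a).** Let $\Lambda(y)=(1-y)/\log(1/y)$. This function is increasing, and $\Lambda(y)\in[y,1]$. The function $x\mapsto\Lambda(y)\mathrm{kl}(x,y)-\phi(1-x,1-y)$ has a double zero at $y$ and a zero at $1$. It is convex on $[0,\Lambda(y)]$ and concave on $[\Lambda(y),1]$, so it is non-negative.

Let $V$ have any law on $\operatorname{Part}(\underline n,w)$, and reveal the points in random order. By (4.2), $\sum_rD_r^*-D^*$ is at most the expected sum of $\Lambda(\pi_r)\mathrm{kl}(q_r,\pi_r)$ over all steps and all $r$.

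Apply Lemma 4.1 to $(V_r,\underline n\setminus V_r)$ and the first time that $\Lambda(\pi_r)>y$, and integrate over $y$. The contribution of colour $r$ is then at most $D_r^*\,\mathrm E\Lambda(\max\pi_r)$. Since $\pi_r$ is a martingale starting at $\alpha=w_r/n$, Doob's inequality gives
$$\mathrm E\Lambda(\max\pi_r)\le\int_0^1\Lambda(\min\{1,\alpha/t\})\,\mathrm dt=\varrho(\alpha).$$
Hence $\sum_rD_r^*/p_r\le D^*$.

Now choose the law proportional to $\prod_r g_r$. The logarithm of the left-hand side of (3.1) equals
$$\sum_r\mathrm E\log g_r(V_r)-D^*\le\sum_r\big(\mathrm E\log g_r(V_r)-D_r^*/p_r\big).$$
The variational formula for relative entropy, applied to each summand, completes the proof. ∎

### 4.2 Extremal functions

For $d=2$, part (b) is the Cauchy–Schwarz inequality. Let $d\ge3$, $p=p(d,m)$, and
$$c=\frac1p,\quad\lambda=\log d,\quad\beta=(d-1)\log\frac d{d-1},\quad\varepsilon=\lambda-c(\lambda+\beta),$$
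$$L=\frac c{1-c}=\frac{\lambda-\varepsilon}{\beta+\varepsilon},\qquad a=1-c-\frac1d .$$
Asymptotic notation refers to $n\to\infty$, and $C$ denotes positive constants.

The function $s(x)=\log\Gamma(x+1)-x\log x+x$ is strictly concave, with $s(0)=0$ and $s'(x)=1/(2x)+O(x^{-2})$. For $k\in\mathbb Z_+^d$ with sum $x$, put
$$F(k)=\log\binom xk-c\sum_r\log\binom x{k_r}.$$
Extend $F$ by means of the gamma function. Its value at $k_1=\dots=k_d=x/d$ is $\varepsilon x-Q(x)$, where
$$Q(x)=(1-c)d\,s(x/d)+Q_0(x),\qquad Q_0(x)=-s(x)+cd\big(s(x)-s(x-x/d)\big).$$
Here $Q_0(n)=-s(n)+O(1)$, and $Q_0'(x)=O(1/x)$ for $x\ge d/C$.

The definition of $p$ says that $Q(n)=\varepsilon n$. Using $1-c=(\beta+\varepsilon)/(\lambda+\beta)$ and $(d-1)\beta>\lambda$, we obtain
$$\varepsilon=\frac{a\,s(m)}m+O\Big(\frac\lambda n\Big),\qquad 0<\varepsilon=o(1),\qquad a\asymp\frac1\lambda,\qquad L=\lambda+O(\lambda\varepsilon+\lambda/d).\tag{4.3}$$
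Since $1/(y+1)\le(\log\Gamma)''(y+1)\le1/y$, the function $F$ is concave for fixed $x$ in the range below. Therefore
$$F(k)\le\varepsilon x-Q(x)\qquad\text{if all }k_r\le m\text{ and }x-m\ge L(m+1).\tag{4.4}$$

Let $M\ge1$ be the maximum of $\sum_v\prod_rg_r(v_r)$ subject to $\sum_Jg_r(J)^p=1$ for all $r$. Here $v$ runs over the partitions into blocks of size $m$. Part (b) asserts that $M=1$.

For a maximizer, let $\mathrm P(V=v)=M^{-1}\prod_r g_r(v_r)$. The equality case of Hölder's inequality gives $\mathrm P(V_r=J)=g_r(J)^p$. Hence
$$\log M=H(V)-c\sum_rH(V_r).\tag{4.5}$$
This vanishes if $V$ is deterministic or uniform. We must show that no other $V$ occurs for large $n$.

Comparing the maximizer with the functions $g_rh_r$ gives
$$\mathrm E\prod_rh_r(V_r)\le\prod_r\big(\mathrm E\,h_r(V_r)^p\big)^c\qquad(h_r\ge0).\tag{4.6}$$
Expanding around $h_r=1$ yields, for real functions $\psi_r$,
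$$\operatorname{Var}\sum_r\psi_r(V_r)\le p\sum_r\operatorname{Var}\psi_r(V_r).\tag{4.7}$$

We also use [3, Theorem 1.1] for $d$ vertices and blocks of size $d-1$. It states that, for probability vectors $q$,
$$\sum_r\mathrm{kl}(q_r,1/d)\le p_\infty(d)\,\mathrm{KL}(q\|u),\tag{4.8}$$
with equality only for $u$ and the unit vectors $e_r$. For a set $T$ of points, put
$$\Delta(T)=D^\circ(T)-c\sum_rD^\circ_r(T)=\varepsilon|T|-H(\sigma_T)+c\sum_rH(V_r\cap T).$$
Then
$$0\le\Delta(T)\le\varepsilon|T|.\tag{4.9}$$
The lower bound holds step by step, by Jensen's inequality, (4.8) and $c\,p_\infty(d)\le1$. For the upper bound, (4.6) gives $\mathrm P(V_r\cap T=v_r\text{ for all }r)\le\prod_r\mathrm P(V_r\cap T=v_r)^c$. Take logarithms and average.

Call a point *frozen* if its colour is deterministic. Call two points *glued* if their colours agree almost surely. Let $A$ contain one representative of each class of glued, non-frozen points, and put $N=|A|$.

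The set $X_r=V_r\cap A$ determines $V_r$. Since $|V_r|=m$, the possible values of $X_r$ form an antichain. We shall use the LYM inequality [11]: every antichain in an $N$-set satisfies $\sum_X\binom N{|X|}^{-1}\le1$.

Let $\theta\in(0,1)$ solve $\log(1/\theta)=L(1-\theta)$. By (4.3), $\theta=O(1/d)$, and $\theta$ is bounded away from 1.

**Lemma 4.2.** *If $i$ is not frozen, then $\mathrm P(\sigma_i=r)\le\theta$. If $i,j$ are not glued, then $\mathrm P(\sigma_i=\sigma_j)\le\theta$. A non-empty set $T\subseteq A$ with $|T|\le\sqrt d$ is monochromatic with probability at most $(C/d)^{|T|-1}$.*

**Proof.** Let $x=\mathrm P(\sigma_i=r)$. Applying (4.6) to the indicators of $i\in V_r$ and of $i\notin V_{r'}$ for $r'\ne r$ gives $x\le e^{-L(1-x)}$. Thus $x=1$ or $x\le\theta$.

Next let $T$ be monochromatic with probability $x>0$, and let $y$ be the expected number of colours on $T$. Define $h_r=x^{-c}$ if $T\subseteq V_r$, $h_r=1$ if $T\cap V_r=\emptyset$, and $h_r=0$ otherwise. Then (4.6) gives $x^{1-c}\le e^{c(1-y)}$, that is, $x\le e^{-L(y-1)}$.

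For a pair we have $y=2-x$, which proves the second claim. For $T\subseteq A$ it follows that $y\ge|T|-\binom{|T|}2\theta$, which proves the third. ∎

### 4.3 Proof of part (b)

Suppose that, along a sequence with $n\to\infty$, there are maximizers for which $V$ is neither deterministic nor uniform. We show that $\log M<0$, a contradiction. After passing to a subsequence, one of the following holds:

- **Case I:** $m\le d^{1/10}$.
- **Case II:** $d$ is fixed.
- **Case III:** $d\to\infty$ and $m>d^{1/10}$.

A point of $A$ has at least $1/\theta$ possible colours $r$. For each of them, $X_r$ is never empty, by the antichain property. Hence $N\ge d/C$.

**Lemma 4.3.** *In Case I, put $k_r=|X_r|$, $D=\mathrm E\log\binom Nk-H(V)$ and $D_r=\mathrm E\log\binom N{k_r}-H(V_r)$. Then $D_r\ge0$ and*
$$D\ge(1-2\lambda^{-2})\sum_rD_r-O(m^6\lambda^{18}/d)\,\chi,$$
*where $\chi=1$ if $N<n$, and $\chi=D$ if $N=n$.*

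By (4.5), $\log M=\mathrm EF(k)-D+c\sum_rD_r$. If $N=n$, then $F(k)=0$ and $D>0$. Since $1-c\asymp1/\lambda$, the lemma gives $\log M<0$.

If $N<n$, put $x=N/d\in[1/C,m)$. The function $y\mapsto s(y)-ys(m)/m$ is concave, vanishes at $0$ and $m$, and is at least $1/C$ at $m/2$. Its value at $x$ is therefore at least $(m-x)/(Cm^2)$. By (4.4),
$$F(k)\le\frac NnQ(n)-Q(N)\le-\frac{n-N}{C\lambda m^2}+O\Big(\frac{\lambda(n-N)}d\Big).$$
The negative term dominates both error terms, since $m^8\le d^{4/5}$. This settles Case I.

In Cases II and III we have $m\to\infty$ and $\varepsilon\sim a\log m/(2m)$. We use parameters
$$\omega\to\infty,\qquad J=\lceil\log\omega\rceil,\qquad\eta=\omega^{-6J}.$$
In Case III, take $\omega=\lambda$, so that $1/\eta=d^{o(1)}=m^{o(1)}$. In Case II, let $\omega$ grow so slowly that $1/\eta=m^{o(1)}$ and the next lemma holds.

**Lemma 4.4.** *In Case III, and in Case II for sufficiently slowly growing $\omega$, every $T\subseteq A$ with $|T|\le\lambda\eta^{-6}$ satisfies $D^\circ(T)\le\eta^6$.*

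We shall extend this to
$$D^\circ(T)\le\eta^6|T|\qquad\text{for all }T\subseteq A.\tag{4.10}$$
The main tool is the following lemma. In it, $\gamma=1-cd/(d-1)=ad/(d-1)$.

**Lemma 4.5.** *In Cases II and III, let $G_0,B_0\subseteq A$ be disjoint, with $|B_0|\ge\eta^{-6}$ and $D(B_0|G_0)\le2\eta^6|B_0|$. For the fixed-type reference, assume also (4.10) and $|B_0|/n\to1$. Then there is $K\subseteq B_0$ with $\eta^4|K|\le D(B_0|G_0)$ such that $G=G_0\cup K$ and $B=B_0\setminus K$ satisfy*
$$D(B|G)-c\sum_rD_r(B|G)\ge(1-o(1))\,\gamma\,D(B|G).$$

*Step 1: proof of (4.10).* Let $T$ be a minimal counterexample. By Lemma 4.4, $|T|>\lambda\eta^{-6}$. One point contributes at most $\lambda$, so $D^\circ(T)\le2\eta^6|T|$.

Apply Lemma 4.5 with the free reference, $G_0=\emptyset$ and $B_0=T$. Then $|K|<|T|$, and minimality gives $D^\circ(K)\le\eta^6|K|\le\eta^2D^\circ(T)$. The chain rule and $\Delta(K)\ge0$ yield
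$$\Delta(T)\ge(1-o(1))\,\gamma\,D^\circ(T).\tag{4.11}$$
By (4.9), $D^\circ(T)=O(|T|\log m/m)$, a contradiction.

*Step 2: $N/n\to1$.* The block sizes determine the colour of any point of $A$ from the other colours. So $D^\circ(A)\ge\lambda$, and $N\ge\eta^{-6}$ by (4.10). The argument for (4.11) therefore applies to $T=A$.

Put $x=N/d$. From (4.9), (4.11) and $D^\circ=\Delta+c\sum_rD_r^\circ$, we get
$$D^\circ(A)=O(d\log m),\qquad\frac1d\sum_rD^\circ_r(A)\le(1+o(1))\frac{x\log m}{2m}.\tag{4.12}$$

Now $D_r^\circ(A)$ is at least minus the logarithm of the free probability of the antichain carrying $X_r$. This antichain either equals $\{\emptyset\}$ or omits $\emptyset$. Hence $D_r^\circ(A)\ge\min\{x,e^{-2x}\}$, and (4.12) forces $x\to\infty$.

By the LYM inequality, the free probability of an antichain is at most the largest point mass of the binomial law with parameters $N$ and $1/d$. Thus $D^\circ_r(A)\ge\frac12\log x-O(1)$. So $(\log x)/x\le(1+o(1))(\log m)/m$, which gives $x/m\to1$.

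*Step 3: conclusion.* Let $B_0\subseteq A$ consist of the points glued to no other point, and let $G_0=A\setminus B_0$. Then $|G_0|\le n-N$ and $n-|B_0|\le2(n-N)$. The fixed-type reference is available, and $D^*(B_0|G_0)\le D^\circ(B_0|G_0)\le D^\circ(A)$.

Apply Lemma 4.5 and put $b=|B|\sim n$ and $k_r=|V_r\cap B|$. By (4.5),
$$\log M=\varepsilon|G|-\Delta(G)+\mathrm EF(k)-\Big(D^*(B|G)-c\sum_rD_r^*(B|G)\Big).$$
We have $Q'=O(1/(m\lambda))$ on $[b,n]$. So (4.4) and (4.9) give
$$\log M\le-\varepsilon(n-N)+C\,\frac{n-N+|K|}{m\lambda}-\frac\gamma2D^*(B|G).\tag{4.13}$$

If $|K|\le n-N$, the right-hand side is negative. For $N<n$ this follows from $\varepsilon m\lambda\to\infty$. For $N=n$ it follows because $V$ is not uniform.

Let $|K|>n-N$, so that $n-b\le3|K|$. Revealing the points of $K$ in a fixed order, we have
$$D^*(K|G_0)=D^\circ(K|G_0)+\sum_{i\in K}\mathrm E\log\frac1{d\pi_{\sigma_i}}.$$
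The first term is at most $2\eta^6|K|$ by (4.10).

Let $t_i$ count the points outside $B\cup\{i\}$ that have the colour of $i$. By convexity,
$$\log\frac1{d\pi_{\sigma_i}}\le\log\frac m{m-t_i}\le\frac{t_i\log m}{m-1}.$$
Lemma 4.2 gives $\mathrm Et_i\le3\theta|K|$, and (4.12) gives $|K|=O(\eta^{-4}d\log m)$. So each summand is at most $m^{-1+o(1)}$. Consequently,
$$D^*(B|G)=D^*(B_0|G_0)-D^*(K|G_0)\ge\eta^4|K|/2,$$
and (4.13) is again negative. ∎

## 5 Remaining proofs

### 5.1 Proof of Lemma 4.3

The LYM inequality implies $D_r\ge0$. Give the colours independent uniform labels in $[0,1]$, and reveal the blocks $X_r$ in decreasing order of their labels. Let $U_r$ be the union of $X_r$ and all later blocks. For each order, $D=\sum_rD_r'$, where
$$D_r'=\mathrm E\log\binom{|U_r|}{k_r}-H(X_r\mid\text{earlier blocks})\ge0,$$
again by the LYM inequality.

Fix $r$, condition on its label being $t\ge\lambda^{-2}$, and write $U=U_r$. Compare the conditional law of $X_r$ with the law proportional to the summands of
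$$\Xi=\sum_{X\subseteq U}\mathrm P(X_r=X)\binom N{|X|}\Big/\binom{|U|}{|X|}.$$
Gibbs' and Jensen's inequalities show that the mean of $D_r'$ over the other labels is at least $D_r-(\mathrm E\,\Xi-1)$.

For an $m$-set $Y\subseteq A$, put
$$\kappa(Y,v)=\mathrm E\Big(1_{Y\subseteq U}\binom Nm\Big/\binom{|U|}m\ \Big|\ V=v\Big),\qquad\bar\kappa(Y)=\mathrm E\,\kappa(Y,V).$$
The uniform mean $\mathrm E_Y\kappa(Y,v)$ is at most 1.

Suppose that $Y$ meets $j$ blocks of $v$ other than the $r$-th. Then $Y\subseteq U$ has probability $t^j$. Given this event, $|U|$ is a sum of independent terms bounded by $m$, with mean $tN+O(m^2)$ and variance at most $mtN$.

By Bernstein's inequality, relative deviations from $tN$ exceeding $1/(2m)$ have probability at most $2e^{-tN/(Cm^3)}\le N^{-m}d^{-2}$. For smaller deviations, expand $(|U|/(tN))^{-m}$ to second order. With $\zeta=m^3\lambda^8/d$, this gives
$$\kappa(Y,v)=(1+O(\zeta))\,t^{j-m}\ge1-O(\zeta).\tag{5.1}$$

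For $v=V$ we have $m-j=|X_r\cap Y|+\sum_{r'\ne r}(|X_{r'}\cap Y|-1)_+$. Put $y=t^{-p}\le\lambda^4$. For integers $l\ge0$,
$$y^{(l-1)_+}-1\le\sum_{h\ge2}\binom lhy^{h-1},\qquad y^l-1\le y\big(y^{(l-1)_+}-1\big)+yl.$$
So (4.6) and Lemma 4.2 yield
$$\log\mathrm E\,t^{j-m}\le y\sum_{h\ge2}\binom mh(Cy/d)^{h-1}+ym\theta=O(\zeta).$$
Together with (5.1), this proves
$$\mathrm E|\kappa(Y,V)-1|=O(\zeta),\qquad\mathrm E_Y|\kappa(Y,v)-1|=O(\zeta),\tag{5.2}$$
uniformly in $Y$ and $v$.

Extend an independent copy of $X_r$ to an $m$-set $Y'$ by adding random points of $A$. By the log-sum and LYM inequalities, $Y'$ has relative entropy at most $D_r$ with respect to the uniform law. Moreover, $\mathrm E\,\Xi=\mathrm E\bar\kappa(Y')+O(d^{-2})$. The error comes from the event $|U|<m$ and is absent if $N=n$. The variational formula and (5.2) give
$$\mathrm E\bar\kappa(Y')-1\le\lambda^{-2}\big(D_r+\log\mathrm E_Ye^{\lambda^2(\bar\kappa-1)}\big)\le\lambda^{-2}D_r+\lambda^2\mathrm E_Y(\bar\kappa-1)^2 .$$
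The last mean is $O(\zeta^2)$.

If $N=n$, let $\nu$ be the law of $V$ and $\mu$ the uniform law. By symmetry, $\sum_v\mu(v)\kappa(Y,v)=1$. So the first bound in (5.2) holds under $\mu$ as well, by (5.1). The Cauchy–Schwarz inequality gives
$$(\bar\kappa-1)^2\le\sum_v(\sqrt\nu+\sqrt\mu)^2|\kappa-1|\cdot\sum_v(\sqrt\nu-\sqrt\mu)^2|\kappa-1|.$$
Since $\sum_v(\sqrt\nu-\sqrt\mu)^2\le D$, we obtain $\mathrm E_Y(\bar\kappa-1)^2=O(\zeta^2D)$.

It remains to integrate over $t\in[\lambda^{-2},1]$ and sum over $r$. ∎

### 5.2 Proof of Lemma 4.4

*Case III.* Let $t=|T|\le d^{o(1)}$ and $I=\sum_rH(V_r\cap T)-H(\sigma_T)$. Then $e^{-I}$ is at most the probability that independent copies of the sets $V_r\cap T$ form a partition of $T$.

The numbers $h_r=\mathrm P(V_r\cap T\ne\emptyset)$ satisfy $h_r\le t\theta$ and $\sum_r h_r\ge t-t^2\theta$. Summing over the unordered partitions $\mathcal P$ of $T$ and using Lemma 4.2, we get
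$$e^{-I}\le\frac{\prod_r(1-h_r)}{(1-t\theta)^t}\sum_{\mathcal P}(C/d)^{t-|\mathcal P|}\le e^{-t+O(t^2/d)}.$$
Here we used that the sum is at most $(1+Ct/d)^t$. The upper bound in (4.9) says that $H(\sigma_T)\ge LI$. By (4.3),
$$D^\circ(T)\le t(\lambda-L)+O(\lambda t^2/d)\le d^{-1/10+o(1)}\le\eta^6 .$$

*Case II.* It suffices to show that $D^\circ(T)\to0$ uniformly over sets $T$ of any fixed size. Consider a limit of the laws of $\sigma_T$. By Lemma 4.2, it has no frozen points and no glued pairs.

By (4.9), $\Delta$ vanishes in the limit on all subsets of $T$, with $c=1/p_\infty(d)$. So equality holds in Jensen's inequality and in (4.8) at every step. Thus $\hat q_r=q_r$, and $\hat q$ is $u$ or a unit vector.

If the limit is not uniform, shrink $T$ to a minimal set on which it is not uniform, and reveal $i\in T$ last. Then $\hat q_r=\psi_r(v_r)$ and $\sum_r\psi_r(v_r)=1$ for *all* ordered partitions $v$ of $T\setminus\{i\}$ into $d$ possibly empty blocks.

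Let $j\notin X$ and $r\ne r'$. Give $X$ the colour $r$, give $j$ the colour $r$ or $r'$, and give the remaining points a third colour. This shows that
$$\psi_r(X\cup\{j\})-\psi_r(X)=\psi_{r'}(\{j\})-\psi_{r'}(\emptyset).$$
So this difference is a number $a_j$ depending only on $j$.

If all $a_j=0$, then $\hat q$ is constant. Then either $\sigma_T$ is uniform or $i$ is frozen, and both are excluded.

If $a_j\ne0$, fix the other colours and let $\hat q^{(r)}$ be the value of $\hat q$ when $\sigma_j=r$. Then $\hat q^{(r)}-\hat q^{(r')}=a_j(e_r-e_{r'})$. As $d\ge3$, none of these vectors is $u$, and $\{\hat q^{(r)},\hat q^{(r')}\}=\{e_r,e_{r'}\}$ for all $r\neq r'$. Hence $\hat q^{(r)}=e_r$. So $i$ and $j$ are glued, a contradiction. ∎

### 5.3 Proof of Lemma 4.5

Let $p'$ denote quantities of the form $d/(d-1)+o(1/\lambda)$. Since $\gamma\asymp1/\lambda$, it suffices to obtain $\sum_rD_r(B|G)\le p'D(B|G)$.

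In Case II, call $\pi_r$ *regular* if $|\pi_r-1/d|\le\tau_n$, where $\tau_n\to0$ is chosen below. In Case III, call it regular if $\pi_r\le4/(\eta d)=d^{-1+o(1)}$. A vector is regular if all its entries are. In Case III, a regular $\pi_r$ satisfies
$$\phi(x,\pi_r)\ge\lambda x/3\qquad\text{for }x>d^{-1/2}.\tag{5.3}$$

**Lemma 5.1.** *Consider a step, and assume in Case III that $\pi$ is always regular. Put $\delta'=\mathrm E(\mathrm{KL}(\hat q\|\pi);\,\pi\text{ irregular})$. Then $\sum_r\delta_r\le\delta+4+d\delta'$. If $\mathrm E\|\hat q-\pi\|_1\le2\eta^{1/4}$, then $\sum_r\delta_r\le p'\delta+d\delta'$.*

**Proof.** By Jensen's inequality, the event that $\pi_r$ is irregular contributes at most $\delta'$ to $\delta_r$. We discard this contribution by setting $q_r=\pi_r$ on that event. Then $\mathrm E\sum_r\phi(q_r,\pi_r)\le\delta$, and $\mathrm E\sum_r\phi(1-q_r,1-\pi_r)\le4$ by (4.1). This proves the first claim.

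*Case II.* Fix $c'<1-1/d$. Let $l_r(j)$ equal $q_r/\pi_r$ for $j=r$ and $(1-q_r)/(1-\pi_r)$ otherwise, with $l_r\equiv1$ if $\pi_r$ is irregular. The variational formula gives
$$c'\sum_r\delta_r\le\delta+\mathrm E\log\Xi,\qquad\Xi=\sum_j\pi_j\prod_rl_r(j)^{c'}\le C.$$

Near $q=\pi$, the leading term of $\Xi-1$ is
$$\frac{c'}2\Big(c'\operatorname{Var}_\pi\sum_rl_r-\sum_r\operatorname{Var}_\pi l_r\Big).$$
It is negative definite in the regular coordinates, because $\operatorname{Var}_\pi\sum_r l_r\le\sum_r\operatorname{Var}_\pi l_r/(1-\pi_r)$. Also $\Xi<1$ if exactly one $q_r$ differs from $\pi_r$, by strict concavity.

By compactness, there is a fixed $\tau>0$ such that $\Xi\le1$ unless two of the events $E_r=\{|q_r-\pi_r|>\tau\}$ occur. We have $\mathrm P(E_r)=o(1)$, and $\mathrm P(E_r)=O(\delta_r)$ by Pinsker's inequality. Further, (4.6) gives $\mathrm P(E_r\cap E_{r'})\le(\mathrm P(E_r)\mathrm P(E_{r'}))^c$. Since $\lim c>1/2$, it follows that $\mathrm E\log\Xi\le o(1)\sum_r\delta_r$. Now let $c'\uparrow1-1/d$.

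*Case III.* Put $y_r=q_r1\{q_r>d^{-1/2}\}$, $z_r=(\pi_r-q_r)_+$, $Y=\sum_r y_r$ and $Y'=\sum_r z_r$. By (4.1),
$$\phi(1-q_r,1-\pi_r)\le Cd^{-1/2}\phi(q_r,\pi_r)+(1-y_r)\log(1-y_r)+y_r .$$
Apply the inequality $\phi(x,y)\ge x\log t+y(1-t)$ with $t=t_j=\prod_{r\ne j}(1-y_r)$. This gives
$$\mathrm E\sum_j\phi(\hat q_j,q_j)\ge\mathrm E\sum_r(1-y_r)\log(1-y_r)+\mathrm E\sum_jq_j(1-t_j).$$
We have $q_j\ge\pi_j-z_j$ and $Y-y_j-\sum_{r<r'}y_ry_{r'}\le1-t_j\le Y$. So (4.2) yields
$$\sum_r\delta_r-\delta\le Cd^{-1/2}\delta+\mathrm E\Big(\frac{4Y}{\eta d}+\sum_{r<r'}y_ry_{r'}+YY'\Big).$$

By assumption, $\mathrm EY$ and $\mathrm EY'$ are $o(1)$. By (5.3), $\mathrm EY\le3\delta/\lambda$. By (4.1), $\sum_r\mathrm Ez_r^2\le8\delta/(\eta d)$. Finally, (4.7) gives
$$\mathrm E\sum_{r\ne r'}y_ry_{r'}\le(\mathrm EY)^2+(p-1)\mathrm EY,\qquad\mathrm E(YY')\le\mathrm EY\,\mathrm EY'+p\Big(\mathrm EY\sum_r\mathrm Ez_r^2\Big)^{1/2}.$$
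All these terms are $o(\delta/\lambda)$. ∎

The next lemma handles the points revealed last. It does not use extremality.

**Lemma 5.2.** *Consider any random partition of an $\ell$-set, $\ell\ge\omega^5$. Use the free reference, or assume a fixed type $k$ with $k/\ell$ regular. Let $T$ be the complement of a uniformly random set of size $\ell'\le2\ell\omega^{-5}$. Then*
$$\sum_rD_r\le p'D+O(1/\lambda)\,\mathrm ED(T).$$

**Proof.** First let the type be fixed. Split the colours into groups, each carrying at least $\ell/(2\omega^2)$ points. Use the $d$ single colours in Case II, and $\lceil\omega^2\rceil$ groups in Case III. Let $S$ be the complement of the group with the smallest sum of the $D_r$. It suffices to show that
$$\sum_{r\in S}D_r\le(1+O(\omega^{-2}))D+O(1/\lambda)\,\mathrm ED(T).\tag{5.4}$$

Repeatedly reveal a uniformly chosen remaining point with colour in $S$, together with its colour. Condition on the past. Let $h$ be the number of such points remaining, let $\pi$ be the colour proportions among all remaining points, and let $q_{ir}=\mathrm P(\sigma_i=r)$. Sums over colours now run over $S$.

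The next observation has relative entropy
$$I=\frac1h\sum_i\Phi_i,\qquad\Phi_i=\sum_r\phi(q_{ir},\pi_r).$$
By convexity, its expected relative entropy given $V_r$ is at least
$$\frac1h\sum_i\sum_{j\ne r}\phi\Big(q_{ij},\pi_j\frac{1-q_{ir}}{1-\pi_r}\Big).$$
By the chain rule, the expected decrease of the relative entropy of $V_r$ equals $I$ minus this conditional relative entropy. Put $x_r=q_{ir}-\pi_r$ and use $\phi(x,y)-\phi(x,ty)\le(x-y)(t-1)$. The decreases then add up to at most
$$I+\frac1h\sum_i\mathcal L_i,\qquad\mathcal L_i=-\sum_{r\ne j}\frac{x_rx_j}{1-\pi_r}.$$

The points with colours outside $S$ are never removed. So, for $r\in S$, we always have $\pi_r\le3/4$ in Case II and $\pi_r\le d^{-1+o(1)}$ in Case III. In the latter case (5.3) still applies. Completing the square and using (4.1), we get
$$\mathcal L_i\le\sum_r\frac{x_r^2}{1-\pi_r}+\frac14\Big(\sum_r\frac{\pi_rx_r}{1-\pi_r}\Big)^2\le8\sum_rx_r^2=O(\Phi_i/\lambda).$$
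We use this bound until $h=\lfloor\ell\omega^{-4}\rfloor\ge\ell'$. The observations up to that time can be simulated from $(T,\sigma_T)$. Hence their total relative entropy is at most $\mathrm ED(T)$.

Afterwards, $\pi_S=\sum_r\pi_r\le2\omega^{-2}$. Put $x_\pm=\sum_r(x_r)_\pm$. Then $x_-\le\pi_S$, and (4.1) with the Cauchy–Schwarz inequality gives $(x_++x_-)^2\le2\Phi_i(\pi_S+x_+)$. Since $x_+x_-(\pi_S+x_+)\le\pi_S(x_++x_-)^2$, we obtain
$$\mathcal L_i\le4x_+x_-\le8\pi_S\Phi_i.$$
The expected values of $I$ add up to at most $D$. This proves (5.4).

For the free reference, add new points and colour them uniformly subject to all $d$ blocks having equal size. Apply the argument above with an omitted proportion $\omega^{-4}$, and let the number of new points tend to infinity.

Sampling without replacement converges to independent sampling, so $D$ and $D_r$ converge to their free values. Likewise, $\mathrm ED(T)$ converges to $\mathrm ED^\circ(T')$, where $T'$ omits each original point independently with probability $\omega^{-4}$. At least $\ell'$ points are omitted with probability $1-o(1)$. Hence $\mathrm ED^\circ(T')\le\mathrm ED^\circ(T)+o(1)D^\circ$, with $T$ as in the statement. ∎

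**Proof of Lemma 4.5.** Let $R_0$ contain each point of $B_0$ independently with probability $\eta$. Choose $K\subseteq B_0$ maximizing
$$\mathrm E\,D\big(B_0\setminus(R_0\setminus K)\,\big|\,G_0\big)-\eta^4|K|.$$
Comparison with the empty set gives $\eta^4|K|\le D(B_0|G_0)$. So $b=|B|\sim|B_0|$. Write $D=D(B|G)$, and reveal $B$ in random order.

Consider steps with $|R|\ge\eta b/2$. For the free reference, $\pi=u$. For the fixed-type reference, counting types gives $H(\sigma_R)\le|R|\,\mathrm EH(\pi)+d\log(n+1)$. Then (4.10) and Pinsker's inequality yield
$$\mathrm E\|\pi-u\|_1\le\eta^{1/4}/2.\tag{5.5}$$

In Case III, $\pi$ is regular at all these steps, since $\pi_r=1/d$ or $\pi_r\le m/|R|$. In Case II with the fixed-type reference, $\pi$ starts within $o(1)$ of $u$, because $|V_r\cap B|\le m$ and $b\sim n$. It is a martingale whose entries have variance $O(1/|R|)$. So, for a suitable $\tau_n\to0$, it stays regular at all these steps with probability $1-o(1)$, uniformly in $\sigma_G$.

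By Lemma 4.1, applied given $\sigma_G$, the steps from the first irregular one onwards have total expected relative entropy $o(D)$. As $d$ is fixed in Case II, irregular vectors will contribute only $o(D/\lambda)$ below.

Call a step $(i,R)$ *heavy* if $\mathrm E\|\hat q-u\|_1>\eta^{1/4}$. By Jensen's inequality, it stays heavy when $R$ shrinks. By (5.5), a heavy step with $|R|\ge\eta b/2$ has $\delta\ge\eta^{1/2}/8$. The other steps of that size satisfy the hypothesis of the second claim of Lemma 5.1.

Let $P_\ell(i)$ be the probability that $(i,R)$ is heavy for a uniform $\ell$-set $R\subseteq B$ containing $i$. Put $\ell_*=\lceil2\eta b\rceil$. Given $i\in R_0$, the size of $R_0\cap B$ lies in $[\eta b/2,\ell_*]$ with probability at least $1/2$. Comparing $K$ with $K\cup\{i\}$ therefore gives
$$P_{\ell_*}(i)\le16\eta^{5/2}.$$
The steps with $\ell_*/2\le|R|\le\ell_*$ give
$$D\ge\frac{\eta^{3/2}}8\sum_iP_{\ell_*}(i).$$

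A uniform $2\ell_*$-set containing $i$ can be coupled to contain two independent uniform $\ell_*$-sets containing $i$. Hence $P_\ell(i)\le P_{\ell_*}(i)^2$ for $\ell\ge2\ell_*$; this is the familiar argument for thresholds, compare [2]. So the expected number of heavy steps with $|R|\ge2\ell_*$ is at most
$$\sum_iP_{\ell_*}(i)^2\le128\,\eta D=o(D/\lambda).$$

Put $\ell_j=\lceil b\omega^{-5j}\rceil$. For some $0\le j<J$, the steps with $\ell_{j+1}<|R|\le\ell_j$ contribute at most $D/J$ to $D$. Note that $\ell_j\ge2\ell_*$.

Apply Lemma 5.1 to all steps with $|R|>\ell_j$. Then condition on the order and on all colours revealed so far. By convexity, this can only increase the remaining part of each $D_r$. Apply Lemma 5.2 to the remaining $\ell_j$ points with $\ell'=\ell_{j+1}$. If their type is irregular, use instead the trivial bound with factor $d$. Altogether,
$$\sum_rD_r(B|G)\le p'D+o(D/\lambda)+O\Big(\frac D{\lambda J}\Big).$$
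Since $J\to\infty$, this proves Lemma 4.5 and completes the proof of Theorem 3.1. ∎
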